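\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Optimal regularity of equisingular approximations]
{Optimal regularity of decreasing equisingular approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan showed that decreasing equisingular approximations with logarithmic poles need not exist. In this article, we determine how regular such approximations can be across their poles. Every quasi-plurisubharmonic function on a compact complex manifold has a decreasing equisingular approximation $\vp_j$ such that $e^{a\vp_j}$ is H\"older of order $a$ for every $a>0$. In particular $e^{\vp_j}$ is Lipschitz, and $e^{2\vp_j}$ is of class $C^2$. None of these orders can be improved. We also show that Demailly's question has a negative answer for metrics with minimal singularities on big line bundles defined over $\mathbb{Q}$.
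\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and let $\vp\not\equiv-\infty$ be a quasi-plurisubharmonic (quasi-psh) function on $M$. The multiplier ideal sheaf $\I(\vp)$ consists of the holomorphic germs $f$ with $|f|^2e^{-2\vp}\in L^1_{\rm loc}$. We write $\nu(\vp,x)$ for the Lelong number, and $dd^c=\frac{i}{\pi}\partial\bar\partial$.

A \emph{decreasing equisingular approximation} of $\vp$ is a sequence of quasi-psh functions $\vp_j\downarrow\vp$ with $\I(\vp_j)=\I(\vp)$. Demailly, Peternell and Schneider \cite{DPS} constructed one in which each $\vp_j$ is smooth outside an analytic set. Demailly \cite{D00} asked whether the $\vp_j$ can be given \emph{logarithmic poles}, that is, the local form $c\log\sum_{k=1}^N|g_k|^2+O(1)$ with holomorphic $g_k$.

Guan \cite{G1} answered this negatively for $n\geq2$. Special classes of weights were then treated by Guan \cite{G2} and An--Seo \cite{AS}. Without monotonicity the answer is positive, by the strong openness theorem \cite{GZ1}. The theorem of \cite{DPS} has recently been extended to vector bundles \cite{VB}. For a general $\vp$, however, these results give no modulus of continuity for $e^{\vp_j}$ at the poles.

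Up to a bounded term, a function with logarithmic poles is a multiple of the logarithm of a $C^\infty$ function. So Guan's theorem leaves the following

\begin{Question}\label{Q}
How regular can the functions $e^{a\vp_j}$ $(a>0)$ be made on the whole of $M$, poles included?
\end{Question}

For $a=k+\alpha$ with $k\in\mathbb{Z}_{\geq0}$ and $0<\alpha\leq1$, let $\Hol^a$ denote the H\"older class $C^{k,\alpha}$. Thus $\Hol^1$ is the class of Lipschitz functions. We answer Question \ref{Q} by the next two theorems.

\begin{Theorem}\label{main}
Every quasi-psh function $\vp$ on $M$ has a decreasing equisingular approximation $\vp_j$ with the following properties.

(1) $e^{a\vp_j}\in\Hol^a$ for every $a>0$, and $e^{2k\vp_j}\in C^{2k}$ for every integer $k\geq1$.

(2) $\vp_j$ is smooth outside an analytic set $Z\subset\{\nu(\vp,\cdot)\geq1\}$, and $dd^c\vp_j\geq-C\omega$. Here $Z$ and $C$ do not depend on $j$.

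(3) For every $j$ and every $\ve>0$ there is a quasi-psh function $u$ with logarithmic poles such that $(1+\ve)u-O(1)\leq\vp_j\leq u+O(1)$.
\end{Theorem}

\begin{Theorem}\label{sharp}
Let $n\geq2$ and $0<a<a'$. There is a quasi-psh function $\vp$ on $M$ such that no quasi-psh $\psi\geq\vp$ with $\I(\psi)=\I(\vp)$ has the form $\frac1a\log F+O(1)$ with $F\in\Hol^{a'}$.
\end{Theorem}

In applications one also wants a small loss of positivity. This can be arranged at the price of a smaller H\"older order.

\begin{Theorem}\label{loss}
Suppose that $dd^c\vp\geq\gamma$ for a continuous real $(1,1)$-form $\gamma$. There are quasi-psh functions $\vp_j\downarrow\vp$, smooth outside analytic sets, and numbers $N_j>0$ such that

(1) $\I(t\vp_j)=\I(t\vp)$ for $0<t\leq j$;

(2) $dd^c\vp_j\geq\gamma-\frac1j\omega$;

(3) $e^{aN_j\vp_j}\in\Hol^a$ for every $a>0$.
\end{Theorem}

One might hope that logarithmic poles remain available for the weights arising in algebraic geometry. They do not, and neither does $C^\infty$ regularity.

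\begin{Theorem}\label{geom}
There are a smooth projective variety $X$ of dimension $7$ and a big line bundle $L$ on $X$, both defined over $\mathbb{Q}$, and a point $o\in X(\mathbb{C})$ with the following property. Let $\vp$ be a local weight at $o$ of a metric with minimal singularities on $L$, and let $k\geq1$ be an integer. If $\psi\geq k\vp$ is quasi-psh near $o$ and $\I(\psi)_o=\I(k\vp)_o$, then $\psi=k\vp+O(1)$, and $\psi$ is not of the form $c\log F+O(1)$ with $F\in C^\infty$.
\end{Theorem}

The following remarks describe the construction and its limits.

\begin{Remark}\rm
After removing the integral divisorial part of $\vp$, we average it over a ball whose radius $\rho(x)$ depends on the centre. The radius is chosen so that the average equals $c\log\rho(x)+T$, where $c$ is slightly larger than $1$ and $T\to\infty$. This is a variant of the Legendre transform of Kiselman \cite{Ki} and Demailly \cite{D94}. Their transform subtracts a constant from the Lelong numbers and so changes $\I(\vp)$ in general, whereas the stopping rule keeps it. Radii adapted to a weight were used in one variable by Christ \cite{Ch}. Lemma \ref{rest} is close in spirit to the theorem of Guan and Zhou on weights of Lelong number one \cite{GZ2}, which we do not use.
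\end{Remark}

\begin{Remark}\rm
Theorem \ref{main}(1) and Theorem \ref{loss}(2) cannot hold together in general. Let $E=\{\sigma=0\}$ be a $(-1)$-curve on a surface, let $\vp=\frac12\log|\sigma|$, and let $\gamma=dd^c\vp-\frac12[E]$, so that $\int_E\gamma=\frac12$. If $dd^c\psi\geq\gamma-\ve\omega$ with $\ve$ small, then $\psi\equiv-\infty$ on $E$. If also $\psi\geq\vp$, then $e^\psi$ is not Lipschitz.

We do not characterize the individual functions that admit decreasing equisingular approximations with logarithmic poles. Nor do we determine the least possible dimension in Theorem \ref{geom}.
\end{Remark}

\section{Some Preparations}

In this section $\psi$ is quasi-psh on $M$ and $dd^c\psi\geq\gamma$ with $\gamma$ continuous. Distances $d$ and balls $B(x,r)$ refer to $\omega$. By Siu's theorem \cite{Siu}, the set $E_a=\{\nu(\psi,\cdot)\geq a\}$ is analytic for $a>0$. The letter $C$ denotes constants that may change from line to line.

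\subsection{Known results}

\begin{Theorem}[{\cite[Proposition 3.7 and its proof]{D92}}]\label{berg}
For every $\ve>0$ there are arbitrarily large integers $m$ and quasi-psh functions $u_m\leq0$ such that $dd^cu_m\geq\gamma-\ve\omega$ and $\psi\leq u_m+O(1)$, and such that locally $u_m=\frac1m\log|g|+O(1)$, where $g=(g_1,\dots,g_l)$ generates $\I(m\psi)$.
\end{Theorem}

\begin{Theorem}[{\cite{Sk}, \cite[Theorem 0.2]{DK}}]\label{dk}
Let $w$ be psh near a compact set $K$.

(1) If $t\nu(w,x)<1$, then $e^{-2tw}$ is integrable near $x$.

(2) Suppose that $e^{-2t'w}$ is integrable near $K$ and $0<t<t'$. If psh functions $w_i$ converge to $w$ in $L^1_{\rm loc}$ near $K$, then $e^{-2tw_i}\to e^{-2tw}$ in $L^1$ on a neighbourhood of $K$.
\end{Theorem}

Let ${\rm exph}:TM\to M$ be Demailly's modified exponential map. It is smooth, and ${\rm exph}_x$ sends $0$ to $x$ with differential the identity. Put
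$$\psi_r(x)=\int_{T_xM}\psi({\rm exph}_x(r\zeta))\,\chi(|\zeta|^2)\,d\zeta,$$
where $\chi(|\zeta|^2)$ is the smooth probability density on the unit ball used in \cite{D94}.

\begin{Theorem}[{\cite[\S4]{D94}; see also \cite[\S1]{BD}}]\label{kernel}
There is a constant $A\geq0$, depending only on $(M,\omega)$, with the following property. For every $\ve>0$ there are $K,r_0>0$ such that $\lambda(x,r):=r\partial_r(\psi_r(x)+Kr^2)\geq0$ for $0<r<r_0$, and
$$dd^c_{(x,w)}\psi_{|w|}(x)\geq\gamma-(A\lambda(x,|w|)+\ve)\omega-K\,dd^c|w|^2\qquad(0<|w|<r_0).$$
Moreover $\psi_r(x)\to\psi(x)$ and $\lambda(x,r)\to\nu(\psi,x)$ as $r\to0$.
\end{Theorem}

\subsection{Observations}

Put
$$W(x,s)=\psi_{e^s}(x)+e^s,\qquad W'=\partial W/\partial s.$$
Since $dd^c|w|=\frac1{4|w|}dd^c|w|^2$ for $w\neq0$, Theorem \ref{kernel} gives, for every $\ve>0$, a number $s(\ve)<0$ such that
\begin{equation}\label{hess}
dd^c_{(x,\tau)}W(x,{\rm Re}\,\tau)\geq\gamma-(AW'+\ve)\omega\qquad({\rm Re}\,\tau\leq s(\ve)).
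\end{equation}
Fix a sufficiently negative $s_0\leq s(1)$. For $s\leq s_0$ the function $W$ is smooth, and it is convex and increasing in $s$. As $s\to-\infty$, we have $W\to\psi(x)$ and $W'\to\nu(\psi,x)$.

Also $W-e^s$ is the integral of $\psi$ against a probability kernel supported in $B(x,2e^s)$. A derivative of this kernel of order $k$ in $x$, and of any order in $s$, is $O(e^{-(2n+k)s})$.

\begin{Lemma}\label{bmo}
For every $R>0$, uniformly in $x\in M$ and $s\leq s_0$,
$$\sup_{B(x,Re^s)}\psi\leq W(x,s)+C_R,\qquad\int_{B(x,Re^s)}|\psi-W(x,s)|\leq C_Re^{2ns}.$$
Moreover $|\nabla_x^k\partial_s^lW|\leq C_{k,l}e^{-ks}$ whenever $k+l\geq1$.
\end{Lemma}

\begin{proof}
Only very negative $s$ matter. In a coordinate ball write $\psi$ as a psh function $w$ plus a smooth function. The function $m(x,r)=\max_{|y-x|\leq r}w(y)$ is increasing and convex in $\log r$. At two fixed radii it is bounded, locally uniformly in $x$. Hence $m(x,3r)-m(x,r)\leq C$ for small $r$.

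Let $m(x,r)$ be attained at $y$, and apply the sub-mean value inequality to $w-m(x,3r)\leq0$ on the ball of centre $y$ and radius $2r$. It shows that the mean of $|w-m(x,3r)|$ on $\{|\cdot-x|\leq r\}$ is at most $4^nC$.

Take for $r$ a large fixed multiple of $e^s$. The bound on the kernel gives $W(x,s)=m(x,3r)+O(1)$, and the first two estimates follow. For the last one, differentiate the kernel after subtracting the constant $W(x,s)$ from $\psi$.
\end{proof}

Fix $B>0$ with $dd^c\psi+B\omega\geq0$, and let $\mu=(dd^c\psi+B\omega)\wedge\omega^{n-1}$. By Lelong's monotonicity formula, $\mu(B(x,r))\leq Cr^{2n-2}$.

\begin{Lemma}\label{slope}
Let $a,t_0>0$ with $at_0<1$. There are $\delta,C>0$ and $s_1\leq s_0$ such that the following hold for all $x\in M$ and $s\leq s_1$.

(1) If $W'(x,s)\leq a$, then
$$\int_{B(x,\delta e^s)}e^{-2t\psi}\leq Ce^{2ns}e^{-2tW(x,s)}\qquad(0<t\leq t_0).$$

(2) If $W'(x,s)\geq a$, then $\mu(B(x,3e^s))\geq\delta e^{(2n-2)s}$.
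\end{Lemma}

\begin{proof}
By H\"older's inequality we may take $t=t_0$. Suppose that (1) or (2) fails with $\delta=1/i$ and $C=i$ at points $(x_i,s_i)$, where $s_i\to-\infty$. We may assume that $x_i$ converges. By affine changes of one chart, choose coordinates centred at $x_i$ and orthonormal at $x_i$. For a suitable constant $B'$, the functions
$$w_i(\zeta)=\psi(e^{s_i}\zeta)-W(x_i,s_i)+B'e^{2s_i}|\zeta|^2$$
are psh on balls exhausting $\mathbb{C}^n$. By Lemma \ref{bmo}, a subsequence converges in $L^1_{\rm loc}$ to a psh function $w$. The rescaled kernels converge smoothly to the Euclidean ones. Therefore
$$W'(x_i,s_i)\longrightarrow\lambda:=\frac{d}{d\sigma}\Big|_{\sigma=0}\int w(e^\sigma\zeta)\chi(|\zeta|^2)\,d\zeta .$$

In case (1), convexity in $\sigma$ gives $\nu(w,0)\leq\lambda\leq a$. By Theorem \ref{dk}, the integrals of $e^{-2t_0w_i}$ over a fixed neighbourhood of $0$ are eventually bounded, which is a contradiction. In case (2), $w$ is harmonic on $\{|\zeta|<2\}$. Then $\lambda=0$, contradicting $\lambda\geq a$.
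\end{proof}

Put $d_a(x)=\min\{e^{s_0},d(x,E_a)\}$, with $d_a=e^{s_0}$ if $E_a$ is empty.

\begin{Lemma}\label{loj}
(1) For $0<a'<a$ there are $N,C>0$ such that
$$W(x,s)\geq as+N\log d_{a'}(x)-C\qquad(s\leq s_0).$$

(2) For $a>0$ and $x\notin E_a$, we have $W(x,\log d_a(x))\leq a\log d_a(x)+C$.
\end{Lemma}

\begin{proof}
(1) The statement is local. Take $m\geq n/(a-a')$ and $g$ as in Theorem \ref{berg}, and put $k=\lfloor ma'\rfloor$. Since ${\rm ord}_x\,g\leq m\nu(\psi,x)$, the common zeros of the derivatives of $g$ of order at most $k$ lie in $E_{a'}$. The inequalities of \L ojasiewicz and Cauchy give, for some $N'>0$ and small $r=e^s$,
$$d_{a'}(x)^{N'}\leq C\sum_{|\beta|\leq k}|\partial^\beta g(x)|\leq Cr^{-k-n}\|g\|_{L^2(B(x,r))}\leq Cr^{-k-n}\exp\Big(m\sup_{B(x,r)}\psi\Big).$$
The last step uses $|g|^2e^{-2m\psi}\in L^1$. As $(k+n)/m\leq a$, Lemma \ref{bmo} gives (1).

(2) This is clear if $d_a(x)=e^{s_0}$. Otherwise let $y\in E_a$ be nearest to $x$, and put $s=\log d_a(x)$. Since $W'(y,\cdot)\geq a$, we have $W(y,s)\leq as+C$. By Lemma \ref{bmo}, $W(x,s)\leq W(y,s)+C$.
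\end{proof}

The next observation is essentially the fact, due to Boucksom, Favre and Jonsson \cite{BFJ}, that weights with H\"older exponential are tame.

\begin{Lemma}\label{tame}
Let $h:M\to[-\infty,\infty)$ satisfy $h\geq\psi$, with $e^{Nh}$ Lipschitz for some $N>0$. If $m>nN$, then $u_m\leq(1-nN/m)h+O(1)$.
\end{Lemma}

\begin{proof}
For a small fixed $\delta$, we have $h\leq h(x)+1$ on the ball of centre $x$ and radius $r=\delta e^{Nh(x)}$. The mean value inequality on this ball gives
$$|g(x)|\leq Cr^{-n}e^{mh(x)}=C'e^{(m-nN)h(x)}.$$
By continuity this extends to the points where $h=-\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The stopping radius}

Keep the notation of Section 2. Fix $c>0$, put $V(x,s)=W(x,s)-cs$, and let $T\geq1+\max_MV(\cdot,s_0)$.

If $x\notin E_c$, the convex function $V(x,\cdot)$ tends to $+\infty$ as $s\to-\infty$. So there is a unique $\ell(x)<s_0$ with $V(x,\ell(x))=T$. We have $V>T$ to the left of $\ell(x)$ and $V<T$ to its right. Moreover
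$$\kappa(x):=\frac{W'(x,\ell(x))}{c}\in[0,1).$$
If $x\in E_c$, then $V(x,\cdot)$ is increasing, hence at most $T-1$, and we set $\ell(x)=-\infty$. Define
$$\rho=e^{\ell},\qquad\psi^T=c\ell+T.$$

Outside $E_c$ we have $\psi^T(x)=W(x,\ell(x))$, and $\ell$ is smooth by the implicit function theorem. If $x_0\in E_c$ and $s\leq s_0$, then $V(\cdot,s)<T$ near $x_0$, so $\ell<s$ there. Thus $\rho$ is continuous on $M$.

As $T$ increases, $\ell$ decreases, and it tends to $-\infty$ uniformly because $c\ell+T\leq\max_MW(\cdot,s_0)$. Therefore
\begin{equation}\label{down}
\psi^T\downarrow\psi\qquad(T\uparrow\infty).
\end{equation}

\begin{Lemma}\label{reg}
Suppose that $\kappa\leq\kappa_0<1$ on $M\setminus E_c$.

(1) $\rho^a\in\Hol^a$ for every $a>0$.

(2) If $\ell\leq s(\ve)$, then
$$dd^c\psi^T\geq\frac{1}{1-\kappa}\big(\gamma-(Ac+\ve)\omega\big)\quad\text{on }M\setminus E_c.$$
Any continuous lower bound for the right-hand side is a lower bound for $dd^c\psi^T$ on $M$. In particular $\psi^T$ is quasi-psh.
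\end{Lemma}

\begin{proof}
(1) Fix $x\notin E_c$ and work in local coordinates. By Lemma \ref{bmo}, the function
$$(\xi,\sigma)\longmapsto V(x+\rho(x)\xi,\ell(x)+\sigma)-T$$
vanishes at the origin, and its derivatives there are bounded independently of $x$. Its $\sigma$-derivative is at most $-c(1-\kappa_0)$. Implicit differentiation gives $|\nabla^i\ell|\leq C_i\rho^{-i}$ for $i\geq1$. Hence
$$|\nabla^i\rho^a|\leq C\rho^{a-i}\qquad(i\geq0).$$
In particular $\rho$ is Lipschitz, and it vanishes on $E_c$.

Write $a=k+\alpha$ with $0<\alpha\leq1$. The estimates show that $\rho^a\in C^k$, with all derivatives of order at most $k$ vanishing on $E_c$. Choose $\delta>0$ such that $\frac12\rho(x)\leq\rho\leq2\rho(x)$ on $B(x,\delta\rho(x))$. For $y$ in this ball,
$$|\nabla^k\rho^a(x)-\nabla^k\rho^a(y)|\leq C\rho(x)^{\alpha-1}d(x,y)\leq Cd(x,y)^\alpha.$$
For $y$ outside it, each of the two terms is $O(d(x,y)^\alpha)$.

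(2) Fix $x_0\notin E_c$, and choose a holomorphic germ $h$ with $\ell-{\rm Re}\,h=O(|x-x_0|^2)$. Then
$$\psi^T(x)=W(x,{\rm Re}\,h(x))+c\kappa(x_0)\big(\ell(x)-{\rm Re}\,h(x)\big)+O(|x-x_0|^3).$$
Pulling back (\ref{hess}) by $x\mapsto(x,h(x))$, we get at $x_0$
$$dd^c\psi^T\geq\gamma-(Ac+\ve)\omega+\kappa\,dd^c\psi^T.$$
This is the stated inequality. Lower bounds extend across $E_c$ because $\psi^T$ tends to $-\infty$ there.
\end{proof}

\subsection{Multiplier ideals}

For $a>0$ put
$$S_a=\{x\notin E_c:\ W'(x,\ell(x))\leq a\}.$$

\begin{Lemma}\label{good}
Let $at_0<1$ and $0<t\leq t_0$. Suppose that $\kappa\leq\kappa_0<1$, and that $T$ is so large that $\ell\leq s_1$, with $s_1$ as in Lemma \ref{slope}. Let $f$ be holomorphic on an open set $U$ with $\int_U|f|^2e^{-2t\psi^T}<\infty$. Then
$$\int_{U'\cap S_a}|f|^2e^{-2t\psi}<\infty\qquad\text{for every }U'\Subset U.$$
\end{Lemma}

\begin{proof}
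Decrease the constant $\delta$ of Lemma \ref{slope} so that, for $x\in U'\cap S_a$, the ball $B(x,\delta\rho(x))$ lies in $U$ and $\frac12\rho(x)\leq\rho\leq2\rho(x)$ on it. By Vitali's lemma there are disjoint balls $B_i=B(x_i,\delta\rho(x_i)/10)$, with $x_i\in U'\cap S_a$, such that the balls $5B_i$ cover $U'\cap S_a$.

Balls $10B_i$ with a common point have comparable radii, so the $10B_i$ have bounded overlap. Also $\psi^T-\psi^T(x_i)$ is bounded on $10B_i$, uniformly in $i$. Lemma \ref{slope}(1) and the mean value inequality for $f$ give
$$\int_{5B_i}|f|^2e^{-2t\psi}\leq C\rho(x_i)^{2n}e^{-2t\psi^T(x_i)}\sup_{5B_i}|f|^2\leq C\int_{10B_i}|f|^2e^{-2t\psi^T}.$$
Now sum over $i$.
\end{proof}

When $c>1$, the slope $W'$ at the stopping radius may exceed $1$, and Skoda's theorem does not apply at that scale. The next lemma shows that such points are too rare to matter.

\begin{Lemma}\label{rest}
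Let $0<a'<a<1$, and suppose that $E_{a'}$ is empty or has codimension at least two. There is $\beta>0$ such that, for $1<c<1+\beta$ and all large $T$,
$$\int_{M\setminus S_a}e^{-2\psi}<\infty.$$
\end{Lemma}

\begin{proof}
Let $\delta$ and $s_1$ be given by Lemma \ref{slope} with $t_0=1$, and take $T$ with $\ell\leq s_1$. The set $E_a\supset E_c$ has measure zero. If $x\notin S_a\cup E_a$, then $W'(x,\ell(x))>a>\nu(\psi,x)$. So we can choose $\sigma(x)<\ell(x)$ with $W'(x,\sigma(x))=a$. The definition of $\ell$ and convexity give
\begin{equation}\label{two}
c\,\sigma(x)+T\leq W(x,\sigma(x))\leq a\,\sigma(x)+C.
\end{equation}
Let $X_k$ be the set of these points with $-k-1<\sigma(x)\leq-k$.

Fix $a''\in(a',a)$. Compare the right-hand inequality of (\ref{two}) with Lemma \ref{loj}(1) for $a'<a''$. We obtain
$$d_{a'}\leq Ce^{-\beta k}\quad\text{on }X_k,\qquad\beta:=\min\{1,(a-a'')/N\}.$$
The number $\beta$ does not depend on $c$ or $T$. If $E_{a'}$ is empty, then $X_k$ is empty for large $k$. Otherwise, for large $k$, the set $X_k$ lies within distance $Ce^{-\beta k}$ of $E_{a'}$.

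The $r$-neighbourhood of a compact analytic set of dimension at most $n-2$ is covered by $O(r^{4-2n})$ balls of radius $2r$. Hence its $\mu$-measure is $O(r^2)$.

Choose a maximal $\delta e^{-k-1}$-separated subset $\{x_1,\dots,x_{J_k}\}$ of $X_k$. The balls $B(x_i,3e^{-k})$ have bounded overlap, and their union has $\mu$-measure $O(e^{-2\beta k})$. By Lemma \ref{slope}(2), each has $\mu$-measure at least $C^{-1}e^{-(2n-2)k}$. Thus
$$J_k\leq Ce^{(2n-2-2\beta)k}.$$
After enlarging $C$, this holds for all $k$.

The balls $B(x_i,\delta e^{\sigma(x_i)})$ cover $X_k$. By Lemma \ref{slope}(1) and the left-hand inequality of (\ref{two}), the integral of $e^{-2\psi}$ over each of them is at most $Ce^{-2nk+2ck}$. Therefore $X_k$ is covered by an open set on which $e^{-2\psi}$ has integral at most
$$Ce^{-2(1+\beta-c)k}.$$
These bounds are summable.
\end{proof}

\subsection{Completion of the proof}

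Only finitely many prime divisors $D_i$ have generic Lelong number $\nu_i\geq\frac12$ for $\vp$. Let $\sigma_D$ be the canonical section of $D=\sum\lfloor\nu_i\rfloor D_i$, measured with a smooth metric. By Siu's decomposition,
$$\vp=\log|\sigma_D|+\psi$$
with $\psi$ quasi-psh. There is $a'<1$ such that the set $E_{a'}$ of $\psi$ contains no divisor. Fix $a\in(a',1)$, and let $\beta$ be given by Lemma \ref{rest}.

Choose $c_2\in(1,1+\beta)$. The analytic sets $E_b$ decrease to $E_{c_2}$ as $b\uparrow c_2$. Since $M$ is compact, $E_{c_1}=E_{c_2}$ for some $c_1\in(1,c_2)$. Fix
$$c_1<b<c<c_2,$$
and carry out the construction of Section 3.1 with this $c$.

We claim that $\kappa\leq\kappa_0<1$ for all large $T$, with $\kappa_0$ independent of $T$. Let $x\notin E_c$, and put $\tau=-\log d_{c_1}(x)=-\log d_{c_2}(x)>0$. Lemma \ref{loj} gives
$$V(x,-\tau)\leq C-(c_2-c)\tau,\qquad T=V(x,\ell)\geq(c-b)|\ell|-N\tau-C.$$
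Let $T\geq2C$. The first inequality shows that $\ell<-\tau$. By convexity,
$$c(1-\kappa)\geq\frac{V(x,\ell)-V(x,-\tau)}{|\ell|}\geq(c-b)\,\frac{T-C+(c_2-c)\tau}{T+C+N\tau}.$$
The last expression is at least $(c-b)\min\{\frac13,(c_2-c)/N\}$, which proves the claim.

For a large $T_0$ put
$$\vp_j=\log|\sigma_D|+\psi^{T_0+j}.$$
These functions decrease to $\vp$ by (\ref{down}). Lemma \ref{reg}(2) gives assertion (2) of Theorem \ref{main}, with $Z={\rm Supp}\,D\cup E_c$.

Write $T=T_0+j$. Lemmas \ref{good} and \ref{rest} give $\I(\psi^T)\subset\I(\psi)$, and the reverse inclusion holds because $\psi^T\geq\psi$. A square integrable meromorphic function is holomorphic, so
$$\I(\vp_j)=\mathcal{O}(-D)\cdot\I(\psi^T)=\mathcal{O}(-D)\cdot\I(\psi)=\I(\vp).$$

For $\alpha>0$ we have
$$e^{\alpha\vp_j}=e^{\alpha T}|\sigma_D|^\alpha\rho^{c\alpha}.$$
Here $|\sigma_D|^\alpha\in\Hol^\alpha$, and this factor is smooth when $\alpha$ is an even integer. By Lemma \ref{reg}(1), $\rho^{c\alpha}\in\Hol^{c\alpha}$. Since $c>1$, assertion (1) follows.

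Finally, apply Theorem \ref{berg} and Lemma \ref{tame} to $\vp_j$, with $h=\vp_j$ and $N=1$. They give
$$\tfrac{m}{m-n}\,u_m-O(1)\leq\vp_j\leq u_m+O(1)$$
for arbitrarily large $m$. This is assertion (3), and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{loss}}

Choose smooth functions $h_j>\vp$ decreasing to $\vp$. We construct $\vp_j$ inductively, with $\vp+\eta_j\leq\vp_j\leq h_j$ for some $\eta_j>0$.

Put $h=\min\{\vp_{j-1},h_j\}$, or $h=h_1$ if $j=1$. Then $e^{Nh}$ is Lipschitz for some $N>0$, and $h\geq\vp+3\eta$ for some $\eta>0$.

Fix a small $\ve\in(0,\frac14)$. Apply Theorem \ref{berg} to $\vp$, with $m$ so large that
$$\frac{m\ve}{1+\ve}\geq j,\qquad(1+\ve)\Big(1-\frac{nN}m\Big)\geq1.$$
Write $u=u_m$. By Lemma \ref{tame}, $(1+\ve)u\leq h+O(1)$. So for a large constant $C_1$ the function
$$\psi=\max\{\vp,(1+\ve)u-C_1\}$$
satisfies $\psi\leq h-3\eta$, and
\begin{equation}\label{squeeze}
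(1+\ve)u-C\leq\psi\leq u+C.
\end{equation}
Also $dd^c\psi\geq\gamma-C_2\ve\omega$, where $C_2$ depends only on $\gamma$ and $\omega$.

The following argument is taken from \cite{DPS}. On $\{\psi>\vp\}$ we have $u-\vp\geq-\frac{\ve}{1+\ve}\vp$, and hence
$$e^{-2t\vp}\leq Ce^{2m(u-\vp)}\in L^1\qquad(0<t\leq j).$$
Thus $\I(t\psi)=\I(t\vp)$ for these $t$.

Now apply Section 3.1 to $\psi$ with $c=1/(2m)$. Since $e^{mu}$ is locally comparable to a Lipschitz function,
\begin{equation}\label{upper}
W(x,s)\leq\max\{u(x),s/m\}+C.
\end{equation}
Let $T$ be large and $x\notin E_c$. At $s=\ell$, the left-hand side of (\ref{upper}) equals $c\ell+T$, which exceeds $\ell/m+C$. Therefore
\begin{equation}\label{ell}
c\ell\leq u(x)+C-T\leq u(x).
\end{equation}
By (\ref{upper}) at $s=\ell/2$, we get $W(x,\ell/2)\leq u(x)+C$. By (\ref{squeeze}), $W(x,\ell)\geq(1+\ve)u(x)-C$. Convexity and (\ref{ell}) now give
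$$\kappa\leq\frac{W(x,\ell/2)-W(x,\ell)}{c|\ell|/2}\leq2\,\frac{\ve|u(x)|+2C}{|u(x)|+T-C}\leq2\ve$$
for all large $T$.

As $c\leq\ve$, Lemma \ref{reg} yields $dd^c\psi^T\geq\gamma-C_3\ve\omega$, where $C_3$ depends only on $\gamma$ and $(M,\omega)$. It also gives $e^{2ma\psi^T}\in\Hol^a$ for all $a>0$. We take $\ve\leq1/(jC_3)$ at the outset.

Since $S_c=M\setminus E_c$ and $jc<1$, Lemma \ref{good} gives $\I(t\psi^T)=\I(t\psi)$ for $0<t\leq j$.

It remains to arrange monotonicity. We have $u\leq h/2+O(1)$ and $1/c\geq2N$. So (\ref{ell}) gives $\rho\leq\delta_Te^{Nh}$, where $\delta_T\to0$ as $T\to\infty$. Because $e^{Nh}$ is Lipschitz, for large $T$ we have $\rho\leq\eta$, and $h\leq h(x)+\eta$ on $B(x,2\rho(x))$. Hence, for $x\notin E_c$,
$$\psi^T(x)\leq\sup_{B(x,2\rho(x))}\psi+\rho(x)\leq h(x)-\eta.$$
Put $\vp_j=\psi^T+\eta$, $\eta_j=\eta$ and $N_j=2m$. Then $\vp+\eta_j\leq\vp_j\leq\min\{\vp_{j-1},h_j\}$, which completes the induction. \qed

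\section{Proofs of Theorems \ref{sharp} and \ref{geom}}

\subsection{Rigid weights}

Let $1\leq d\leq n$, let $p_1,\dots,p_d>0$ satisfy $\sum1/p_i=1$, and put
$$G(z)=\max_{1\leq i\leq d}p_i\log|z_i|\qquad(z\in\mathbb{C}^n).$$
Guan's example \cite{G1} is of this type after normalization. For isolated singularities and $k=1$, rigidity statements like the following one appear in \cite{Ra}. We give a direct proof of the version we need.

\begin{Lemma}\label{rigid}
Let $k\geq1$ be an integer, and let $\psi$ be quasi-psh near $0$. If $\psi\geq kG-O(1)$ and $\I(\psi)_0=\I(kG)_0$, then $\psi=kG+O(1)$ near $0$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be the unit polydisc. After adding a smooth function and dilating, we may assume that $\psi$ is psh on $2\Delta$, with $kG-C\leq\psi\leq0$ there.

Let $\Lambda_s$ multiply $z_i$ by $e^{-s/p_i}$ for $i\leq d$ and fix the other coordinates. Put $f=(z_1\cdots z_d)^{k-1}$. The measure $|f|^2e^{-2kG}dV$ is invariant under every $\Lambda_s$. Hence $f\notin\I(kG)_0=\I(\psi)_0$.

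For $0\neq g\in\mathcal{O}(2\Delta)$, let $v(g)$ be the least value of $\sum_{i\leq d}\alpha_i/p_i$ among the monomials $z^\alpha$ of $g$. As $s\to\infty$, the functions $g_s=e^{sv(g)}g\circ\Lambda_s$ converge locally uniformly to a nonzero function. Now $\log\sup_\Delta|g_s|$ is convex and bounded for $s\geq0$, so it is nonincreasing. Thus
\begin{equation}\label{schwarz}
|g|\leq e^{v(g)G}\sup_\Delta|g|\qquad\text{on }\Delta.
\end{equation}

We claim that $\int_{2\Delta}|g|^2e^{-2m\psi}<\infty$, with $m\geq1$, implies $v(g)\geq mk-2$. Suppose not. Up to a null set, $\Delta$ is the union of the sets $\Lambda_sR$ for integers $s\geq0$, where $R=\Delta\cap\{G\geq-1\}$. We have
\begin{equation}\label{shell}
\int_{\Lambda_sR}|f|^2e^{-2\psi}\leq e^{-2ks}\int_Re^{-2\psi\circ\Lambda_s},
\end{equation}
and a change of variables gives
$$\int_R|g_s|^2e^{-2m\psi\circ\Lambda_s}\leq Ce^{2s(v(g)+1)}.$$
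By H\"older's inequality, the integral of $e^{-2\psi\circ\Lambda_s}$ over $R\cap\{|g_s|\geq e^{-s}\}$ is at most $Ce^{2s(v(g)+2)/m}$, and $(v(g)+2)/m<k$.

On the rest of $R$ the integrand is at most $Ce^{2ks}$. That set has volume $O(e^{-2\ve s})$ for some $\ve>0$, because $\int_R|g_s|^{-2\ve}$ is bounded for large $s$ by Theorem \ref{dk}. So the terms (\ref{shell}) are summable. Then $f\in\I(\psi)_0$, a contradiction. This proves the claim.

Let $x\in\Delta$ with $\psi(x)>-\infty$. The Ohsawa--Takegoshi theorem \cite{OT} gives $g\in\mathcal{O}(2\Delta)$ with $|g(x)|=e^{m\psi(x)}$ and $\int_{2\Delta}|g|^2e^{-2m\psi}\leq C_n$. Then $\sup_\Delta|g|\leq C'_n$. By the claim and (\ref{schwarz}),
$$m\psi(x)\leq(mk-2)G(x)+\log C'_n.$$
Letting $m\to\infty$ gives $\psi\leq kG$ on $\Delta$.
\end{proof}

We also use a consequence of Taylor's formula.
\begin{quote}
$(*)$ If $F\in\Hol^{a'}$ is comparable to $t^b$ for small $t>0$, and $0<b<a'$, then $b$ is an integer.
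\end{quote}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $d=n$. Choose $p_1>1$ such that $ap_1<a'$ and $ap_1\notin\mathbb{Z}$, and then choose $p_2,\dots,p_n$ with $\sum1/p_i=1$. In a chart of $M$ put $\vp=\theta G$, where $\theta$ is a cut-off function equal to $1$ near $0$. Since $G$ is locally Lipschitz away from $0$, the function $\vp$ extends by zero to a quasi-psh function on $M$.

If $\psi$ and $F$ were as in the theorem, Lemma \ref{rigid} would make $F$ comparable to $|z_1|^{ap_1}$ on the $z_1$-axis. This contradicts $(*)$.
\end{proof}

\subsection{A big line bundle}

Toric bundles over abelian varieties were used by Cutkosky \cite{Cu} and Nakayama \cite{Na} to produce irrational asymptotic invariants. Their metrics with minimal singularities were computed by Koike \cite{Ko}. Our task is to choose the bundle so that the exponents are irrational while the singularity exponent is exactly $1$. Put
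$$P=\begin{pmatrix}3&1\\1&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
Their largest eigenvalues are $p=2+\sqrt2$ and $q=\sqrt2$, and $1/p+1/q=1$.

\begin{proof}[Proof of Theorem \ref{geom}]
Let $E$ be an elliptic curve over $\mathbb{Q}$, and let $Y=E^4$ with flat coordinates $w_1,\dots,w_4$. Every integral symmetric $4\times4$ matrix $S$ is the curvature matrix of a line bundle $H_S$ over $\mathbb{Q}$, with a metric of constant curvature
$$\theta_S=c_0\sum S_{jk}\,i\,dw_j\wedge d\bar w_k .$$
Here $c_0>0$ is fixed. Indeed, one takes tensor products of pullbacks of $\mathcal{O}_E(0)$ under the maps $w_j$ and $w_j+w_k$, and of their inverses.

Define integral matrices $S_0,\dots,S_3$ by
$$S(a)=S_0+\sum_{i=1}^3a_iS_i=\begin{pmatrix}a_1I-a_3P&0\\0&a_2I-(1-a_3)Q\end{pmatrix}.$$
In the box $\Pi=[0,4]\times[0,2]\times[0,1]$, the condition $S(a)\geq0$ defines the set
$$\Gamma=\{a\in\Pi:\ a_1\geq pa_3,\ a_2\geq q(1-a_3)\}.$$
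It has nonempty interior, on which $S(a)>0$.

Let $U$ be the total space of $\bigoplus_{i=1}^3H_{S_i}^{-1}$, with fibre coordinates $z_i$ and norms $\|z_i\|$. Let $\pi:X\to Y$ be its fibrewise compactification by $(\mathbb{P}^1)^3$, with divisors at infinity $D_1,D_2,D_3$. Put
$$L=\pi^*H_{S_0}\otimes\mathcal{O}(4D_1+2D_2+D_3).$$
The space $H^0(X,kL)$ is the direct sum, over the integral points $a\in k\Pi$, of the spaces of sections of $H_{S_0}^k\otimes\bigotimes H_{S_i}^{a_i}$. Counting those with $a/k$ in a small ball inside $\Gamma$ shows that $h^0(X,kL)\geq\ve k^7$ for some $\ve>0$ and all large $k$. So $L$ is big.

Put $t_i=\log\|z_i\|$, so that $dd^ct_i=[z_i=0]+\pi^*\theta_{S_i}$. Semipositive singular metrics on $L$ correspond to $\pi^*\theta_{S_0}$-psh functions $u$ on $U$ with
$$u\leq4t_1^++2t_2^++t_3^++O(1).$$
One such function is $u_\Gamma=\max_{a\in\Gamma}a\cdot t$. We show that it has minimal singularities.

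Given $u$, let $g(t)$ be its maximum on the compact level set with coordinates $t\in\mathbb{R}^3$. The curvature forms are constant. So, over a small ball of $Y$, every translation lifts to holomorphic isometries of the three line bundles, and such lifts can send a given point to any other point of its level set. Hence $g(t)$ is locally a supremum of $\pi^*\theta_{S_0}$-psh functions. It is upper semicontinuous, so it is itself $\pi^*\theta_{S_0}$-psh where $z_1z_2z_3\neq0$. In particular $g$ is convex.

Convolving in $t$ preserves these properties and the growth bound, and it increases $g$. So we may assume that $g$ is smooth. On the horizontal space $\bigcap\ker\partial t_i$, the form $\pi^*\theta_{S_0}+dd^cg(t)$ equals $\pi^*\theta_{S(\nabla g)}$. Thus $S(\nabla g)\geq0$. Convexity and the growth bound give $\nabla g\in\Pi$. Therefore $\nabla g\in\Gamma$, and $u\leq u_\Gamma+g(0)$, as required.

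Choose $o\in U$ with $z_1=z_2=0$ and $z_3\neq0$. The projection of $\Gamma$ to the $(a_1,a_2)$-plane contains $(p,0)$ and $(0,q)$. It lies in $\{a_1,a_2\geq0,\ a_1/p+a_2/q\geq1\}$. So near $o$,
$$\vp=\max\{p\log|z_1|,\,q\log|z_2|\}+O(1).$$
Lemma \ref{rigid} now gives $\psi=k\vp+O(1)$.

Suppose that $\psi=c\log F+O(1)$ with $F$ smooth. Then $c>0$, and $(*)$ on the first two coordinate axes shows that $kp/c$ and $kq/c$ are integers. This is impossible, since $p/q=1+\sqrt2$.
\end{proof}

\end{document}
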